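# A short proof of the doubling property of caloric measure

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Safonov and Yuan that the $L$-caloric measure of a uniformly parabolic operator, in divergence or nondivergence form, is doubling in the whole space and in Lipschitz cylinders. The only estimates we quote are the maximum principle and the interior Harnack inequality. In particular, we need neither the boundary Harnack principle nor the Carleson estimate. We also make explicit a connectivity constant that is tacit in the original statement for Lipschitz cylinders, and show that it cannot be omitted.

*Key words and phrases.* Caloric measure, doubling measure, Harnack inequality.

## 1. Introduction

The doubling property of harmonic measure makes covering lemmas and maximal functions available on the boundary of a rough domain, and so leads to theorems of Fatou type. Safonov and Yuan [SY] proved its parabolic counterpart for divergence and nondivergence operators at once. In this paper we derive their result from one elementary induction.

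Let $Q=\Omega\times(0,\infty)$, where $\Omega$ is $\mathbb R^n$ or a Lipschitz domain with constants $m,r_0$ (see Section 2). Let $L$ be one of the operators

$$\text{(D)}\qquad Lu=\sum_{i,j=1}^n D_i(a_{ij}D_ju)-D_tu,$$

$$\text{(ND)}\qquad Lu=\sum_{i,j=1}^n a_{ij}D_{ij}u-D_tu.$$

For some $\nu\in(0,1]$, the coefficients $a_{ij}=a_{ij}(x,t)$ satisfy

$$\sum_{i,j=1}^n a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\mathbb R^n),\qquad |a_{ij}|\le\nu^{-1}.$$

As in [SY], they belong to $C^\infty(\overline Q)$, and no constant will depend on their smoothness.

The parabolic boundary $\partial_pQ$ consists of $\overline\Omega\times\{0\}$ and $\partial\Omega\times(0,\infty)$. The *$L$-caloric measure* $\omega^X$ is the probability measure on $\partial_pQ$ such that $u(X)=\int u\,d\omega^X$ for every bounded solution $u\in C(\overline Q)$ of $Lu=0$. For $Y=(y,s)\in\partial_pQ$, put

$$\triangle_r=\triangle_r(Y)=\{(z,\tau)\in\partial_pQ:\ |z-y|<r,\ |\tau-s|<r^2\}.$$

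Let $\ell(z,z')$ denote the infimum of the lengths of paths joining $z$ to $z'$ in $\overline\Omega$.

THEOREM 1.1. *Let $\Omega=\mathbb R^n$, $Y=(0,0)$ and $K\ge1$. If $X=(x,t)\in Q$ and $|x|\le K\sqrt t$, then*

$$\omega^X(\triangle_{2r})\le N\,\omega^X(\triangle_r)\tag{1.1}$$

*for every $r>0$, with $N=N(n,\nu,K)$.*

THEOREM 1.2. *Let $\Omega$ be a Lipschitz domain with constants $m,r_0$, and let $K,\lambda\ge1$. Suppose that $Y=(y,s)\in\partial_pQ$, $X=(x,t)\in Q$ and $r>0$ satisfy*

$$|x-y|\le K\sqrt{t-s},\qquad 4r\le\sqrt{t-s}\le\lambda r_0.\tag{1.2}$$

*Then* (1.1) *holds with $N=N(n,\nu,m,\lambda,K,\Lambda)$, where $\Lambda\ge1$ is any number such that*

$$\ell(z,y)\le\Lambda|z-y|\quad\text{for } z=x \text{ and for all } z\in\overline\Omega\cap B_{2r}(y).\tag{1.3}$$

*Remark* 1.1. These are Theorems 1.1 and 1.2 of [SY], for the same operators and domains and the same range of $X,Y,r$. The one difference is that $\Lambda$ is not listed there. A bound of this kind is used tacitly in [SY], when the Harnack inequality is applied to portions of $\Omega$ larger than $r_0$, which need not be connected. Without it the statement is false, even for the heat equation (Example 4.1).

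A finite $\Lambda$ always exists. It is controlled by $n,m,\lambda,K$ in both situations discussed in [SY, Remark 1.1], namely $r_0=\infty$ and $\operatorname{diam}\Omega=K\lambda r_0$. The same is true if $\Omega$ is convex or if $K\sqrt{t-s}\le c(m)r_0$; see Section 4. In all these cases $N=N(n,\nu,m,\lambda,K)$.

For operators (D), Theorem 1.1 follows from Aronson's Gaussian bounds [A]. For the same operators, a weaker form of Theorem 1.2 follows from estimates of Green's function and the backward Harnack inequality [FGS], [FS]. That route is not available for (ND).

The only earlier proof known to us that covers both cases is the one in [SY]; see also the survey [S]. It propagates the positivity of $N\omega^X(\triangle_r)-\omega^X(\triangle_{2r})$ up a wide paraboloid by contradiction. Positivity up to a given height yields a lower bound inside the paraboloid and fast decay of the negative part outside it. These bounds are combined through the caloric measure of an auxiliary domain. In Lipschitz cylinders the argument also needs the boundary Harnack principle of [FGS], [FSY], which in turn rests on the Carleson estimate.

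We do not propagate positivity. With $u$ and $v$ standing for the measures of $\triangle_r$ and $\triangle_{2r}$, we prove inequalities

$$v\le a_ku+\varepsilon^k$$

on a decreasing sequence of sets. At a point close to $\partial_pQ$, the error $\varepsilon^k$ gains another factor $\varepsilon$. At any other point it is at most $N2^{-k}u$ and is absorbed into $a_k$, so the $a_k$ stay bounded. Running this induction away from $Y$ proves Theorem 1.1. Running it once more, towards $X$, proves Theorem 1.2.

Several ideas are borrowed. Playing a power lower bound against faster decay is the principle behind [SY]. The division into a thin boundary layer and an interior part at each scale is used by De Silva and Savin [DS1], [DS2] to prove the boundary Harnack principle (see also [H]), and Section 3.3 is a variant of their iteration. Summable corrections to a comparison constant occur in the box method of Bass and Burdzy [BB] and Aikawa [Ai]. Lemmas 3.1 and 3.2 are standard, and we include their proofs. Our contribution is the induction in Lemma 3.3, and the observation that the same induction reaches the lateral boundary.

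The letters $N$ and $c$ stand for positive constants determined by $n,\nu,m,\lambda,K,\Lambda$. Any further dependence is displayed, as in $N(\kappa)$.

## 2. Notation and known results

A connected open set $\Omega\subset\mathbb R^n$ is a *Lipschitz domain with constants $m,r_0$* if, for each $\zeta\in\partial\Omega$, it coincides in $B_{r_0}(\zeta)$ with a set $\{x_n>\varphi(x')\}$. Here the coordinates are orthonormal and $\varphi$ has Lipschitz constant at most $m$. We include $\Omega=\mathbb R^n$, with $m=0$, $r_0=\infty$ and $\lambda=\Lambda=1$. Write $d(z)=\operatorname{dist}(z,\partial\Omega)$, which is infinite for $\Omega=\mathbb R^n$.

There is $\mu=\mu(m,\lambda)\in(0,1)$ such that the following familiar properties hold for $0<\rho\le2\lambda r_0$.

**(G1)** For each $z\in\overline\Omega$ there is $z_\rho\in\Omega$ with $\ell(z,z_\rho)\le\rho$ and $d(z_\rho)\ge\mu\rho$.

**(G2)** For each $z\in\partial\Omega$, the set $B_\rho(z)\setminus\overline\Omega$ contains a ball of radius $\mu\rho$.

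**(G3)** Points $z,z'\in\overline\Omega$ with $|z-z'|\le\mu\rho$ are joined in $\overline\Omega$ by a path of length at most $\rho$, on which $d\ge\mu\min(d(z),d(z'))$.

For $\rho\le c(m)r_0$ these are read off from a chart. In (G1), take $z_\rho=z$ if $d(z)\ge\rho/2$, and otherwise the point at height $\rho/2$ above a boundary point nearest to $z$. In (G2), center the ball at depth $\rho/2$ below $z$. In (G3), take the segment if $d(z)\ge2|z-z'|$, and otherwise the preimage of a segment under the flattening map $(x',x_n)\mapsto(x',x_n-\varphi(x'))$. For larger $\rho$, use the scale $c(m)\rho/(2\lambda)$ and decrease $\mu$.

To allow shifts in time, from now on $Q=\Omega\times(t_0,\infty)$. For $Z=(z,\tau)$ and $Z'=(z',\tau')$ in $\overline Q$, set

$$p(Z,Z')=\max\big(\ell(z,z'),\,|\tau-\tau'|^{1/2}\big),\qquad d(Z)=\min\big(d(z),\sqrt{\tau-t_0}\,\big),$$

$$Q_\rho(Z)=\{Z'\in\overline Q:\ p(Z,Z')\le\rho\}.$$

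By (G3), the metric $p$ induces the usual topology on $\overline Q$. We extend the coefficients smoothly to $\mathbb R^{n+1}$, replacing $\nu$ by $\nu/2$. A *solution* always means a solution of $Lu=0$.

THEOREM 2.1 (Maximum principle). *Let $V$ be an open subset of $\mathbb R^n\times(t_0,T)$, where $T\le\infty$, and let $w\in C(\overline V)$ be a bounded solution in $V$. If $w\le M$ on $\partial V\cap\{t<T\}$, then $w\le M$ in $V$.*

This is classical; see [L]. For unbounded $V$ one uses the barrier $|x|^2+Nt$ in case (ND), and the energy estimate with weight $e^{-|x|}$ in case (D).

THEOREM 2.2 (Harnack inequality). *Let $\kappa\ge1$ and $\rho>0$. Let $G$ be the $\rho/\kappa$-neighborhood of a path from $z$ to $z'$ of length at most $\kappa\rho$. If $u\ge0$ is a solution in $G\times(\tau-\rho^2/\kappa^2,\tau+\rho^2]$, then*

$$u(z,\tau)\le N(n,\nu,\kappa)\,u(z',\tau+\rho^2).$$

This is the interior Harnack inequality of [M], [AS] for (D) and of [KS] for (ND), applied along a chain of cylinders. In $Q$ it takes the following form.

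COROLLARY 2.3. *Let $u\ge0$ be a solution in $Q$. Suppose that $Z=(z,\tau)$ and $Z'=(z',\tau+\rho^2)$ lie in $Q$, where $0<\rho\le2\lambda r_0$, and that*

$$\ell(z,z')\le\kappa\rho,\qquad d(Z),\,d(Z')\ge\rho/\kappa.$$

*Then $u(Z)\le N(\kappa)u(Z')$.*

*Proof.* Cut a path from $z$ to $z'$ into at most $N\kappa$ arcs of length at most $\sigma=\mu\rho/3$. Replace each endpoint $\zeta$ of an arc by the point $\zeta_\sigma$ of (G1). Neighbors in the resulting sequence $z,z_\sigma,\dots,z'_\sigma,z'$ are at most $\mu\rho$ apart. Joining them by (G3) gives a path of length at most $N(\kappa)\rho$ on which $d\ge c(\kappa)\rho$. Theorem 2.2 applies to this path. $\square$

## 3. The doubling property

3.1. *Auxiliary results.* We begin with the decay of solutions at the boundary. The device of continuing a solution by a constant is taken from [SY, Lemma 4.1].

LEMMA 3.1. *For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon,n,\nu,m,\lambda)\in(0,1)$ with the following property. Let $w\in C(\overline Q)$ be a solution in $Q$, and let $Z\in\overline Q$, $0<\rho\le\lambda r_0$, $M\ge0$. If*

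$$w\le M\ \text{ on } Q_\rho(Z),\qquad w\le0\ \text{ on } \partial_pQ\cap Q_\rho(Z),\qquad d(Z)\le\delta\rho,$$

*then $w(Z)\le\varepsilon M$.*

*Proof.* We may assume $Z=(z,\tau)\in Q$. Put

$$C_\sigma=B_\sigma(z)\times(\tau-\sigma^2,\tau+\sigma^2),\qquad S(\sigma)=\sup_{Q\cap C_\sigma}w^+.$$

By (G3), $\overline Q\cap\overline C_{\mu\rho}\subset Q_\rho(Z)$, so $S(\mu\rho)\le M$. It suffices to find $\theta=\theta(n,\nu,m,\lambda)<1$ such that

$$S(\sigma/2)\le\theta S(\sigma)\qquad\text{for } 4d(Z)\le\sigma\le\mu\rho.\tag{3.1}$$

Indeed, we then choose $j\ge1$ with $\theta^j\le\varepsilon$, take $\delta=2^{-j-1}\mu$, and apply (3.1) $j$ times.

There is a ball $B=B_{\mu\sigma/4}(z^*)\subset B_{\sigma/2}(z)$ such that $B\times\{\tau-\sigma^2\}$ misses $\overline Q$. If $d(z)\le\sigma/4$, this follows from (G2). Otherwise $\tau-\sigma^2<t_0$, and we take $z^*=z$. Let $B'$ be the concentric ball of half the radius. Let $h$ be a solution in $C_\sigma$ with continuous data in $[0,1]$ on the bottom and side, equal to $1$ on $B'\times\{\tau-\sigma^2\}$ and to $0$ off $B\times\{\tau-\sigma^2\}$.

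Since the coefficients are smooth, $h-1$ vanishes to infinite order on $B'\times\{\tau-\sigma^2\}$. Hence $h$ remains a solution when continued by $1$ to $B'\times(-\infty,\tau-\sigma^2]$. Theorem 2.2, applied first over $B'$ and then in $C_\sigma$, gives

$$1=h(z^*,\tau-\sigma^2)\le Nh(z^*,\tau-\sigma^2/2)\le N'\inf_{C_{\sigma/2}}h.$$

By the maximum principle, $w\le S(\sigma)(1-h)$ in $Q\cap C_\sigma$. This proves (3.1). $\square$

We now fix the setting for the rest of the section. Assume (1.2) and (1.3). A parabolic dilation and a shift in time make $r=1$ and $s=0$. Then

$$Y=(y,0),\qquad X=(x,R^2),\qquad 4\le R\le\lambda r_0,\qquad \ell(x,y)\le K\Lambda R.$$

Let $u$ and $v$ be bounded solutions in $Q$ with continuous boundary values in $[0,1]$, chosen so that on $\partial_pQ$

$$\begin{aligned}&u=1\ \text{ on } Q_{1/2}(Y), &&u=0\ \text{ off }\triangle_1,\\ &v=1\ \text{ on }\triangle_2, &&v(z,\tau)=0\ \text{ if } |\tau|\ge9 \text{ or } \ell(z,y)\ge3\Lambda.\end{aligned}\tag{3.2}$$

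Then $u(X)\le\omega^X(\triangle_1)$ and $\omega^X(\triangle_2)\le v(X)$. So (1.1) will follow from

$$v(X)\le Nu(X).\tag{3.3}$$

If $t_0<-9$, both functions vanish for $\tau\le-9$, and discarding that part of $Q$ preserves (3.2). We therefore assume $-9\le t_0\le0$.

The next lemma is a Harnack chain estimate. What matters is that its exponent does not depend on the aperture $\kappa$.

LEMMA 3.2. *There is $\gamma=\gamma(n,\nu,m,\lambda)>0$ such that, for every $\kappa\ge1$,*

$$u(Z)\ge c(\kappa)\left(\frac{d(Z)}{\tau}\right)^{\gamma}$$

*at all points $Z=(z,\tau)\in Q$ with $1\le\sqrt\tau\le2R$ and $\ell(z,y)\le\kappa\sqrt\tau$.*

*Proof.* Lemma 3.1, applied to $1-u$ with radius $1/4$ and $\varepsilon=1/2$, gives a constant $\eta\in(0,1/4)$ such that $u\ge1/2$ on $Q_\eta(Y)$.

Put $\rho=\sqrt\tau/2$. For $0<\sigma\le\rho$, use (G1) to define

$$Y_\sigma=(y_\sigma,\sigma^2)\in Q_\sigma(Y),\qquad Z_\sigma=(z_\sigma,\tau-\sigma^2).$$

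At both points $d\ge\mu\sigma$. Let $2^\gamma>1$ be the constant $N(2/\mu)$ of Corollary 2.3. That corollary gives

$$u(Y_{\sigma/2})\le2^\gamma u(Y_\sigma),\qquad u(Y_\rho)\le N(\kappa)u(Z_\rho),\qquad u(Z_\sigma)\le2^\gamma u(Z_{\sigma/2}),$$

and also $u(Z_\sigma)\le2^\gamma u(Z)$ if $\sigma\le d(Z)$.

Let $i,j\ge0$ be the least integers with $2^{-i}\rho\le\eta$ and $2^{-j}\rho\le d(Z)$. Chaining these inequalities, we get

$$\tfrac12\le u(Y_{2^{-i}\rho})\le N(\kappa)\,2^{(i+j+1)\gamma}u(Z).$$

Since $\eta<\rho$ and $d(Z)\le\sqrt{\tau+9}\le8\rho$, we have $2^i\le2\rho/\eta$ and $2^j\le8\rho/d(Z)$. Thus $2^{i+j}\le N\tau/d(Z)$, and the lemma follows. $\square$

Now fix

$$\varepsilon=2^{-\gamma-1},$$

and let $\delta$ be the corresponding number from Lemma 3.1. The following lemma is the main step.

LEMMA 3.3. *There is a constant $N_0$ such that $v\le N_0(u+R^{-\gamma})$ on $Q_{R/2}(X)$.*

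*Proof.* Put

$$\rho_0=4\Lambda/\delta,\qquad\rho_k=2^k\rho_0,\qquad E_k=\{Z\in\overline Q:\ p(Z,Y)\ge\rho_k\}.$$

By (3.2), $v=0$ on $\partial_pQ\cap E_0$. Since $v\le1$, the lemma is trivial for $R<2\rho_0$, so let $R\ge2\rho_0$. We claim that, as long as $\rho_k\le R$,

$$v\le a_ku+\varepsilon^k\quad\text{on } E_k,\qquad\text{where } a_0=0,\quad a_{k+1}=a_k+2^{-k}N_1.\tag{3.4}$$

The constant $N_1$ is chosen below.

The case $k=0$ is $v\le1$. Assume (3.4) for some $k$ with $\rho_{k+1}\le R$, and let $Z=(z,\tau)\in Q$ satisfy $p(Z,Y)=\rho_{k+1}$. Then $Q_{\rho_k}(Z)\subset E_k$.

*Case* 1: $d(Z)\le\delta\rho_k$. Lemma 3.1, applied to $w=v-a_ku$, gives

$$v(Z)\le a_ku(Z)+\varepsilon^{k+1}.$$

*Case* 2: $d(Z)>\delta\rho_k$. Then $\tau+9>\delta^2\rho_k^2\ge16$, so

$$2\le\delta\rho_k/2\le\sqrt\tau\le2\rho_k\le R,\qquad \ell(z,y)\le2\rho_k\le(4/\delta)\sqrt\tau.$$

Lemma 3.2 with $\kappa=4/\delta$ gives $u(Z)\ge c\rho_k^{-\gamma}=2^{-k\gamma}/N_1$, which defines $N_1$ independently of $k$. Hence $\varepsilon^k=2^{-k}2^{-k\gamma}\le2^{-k}N_1u(Z)$, and (3.4) yields

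$$v(Z)\le a_{k+1}u(Z).$$

Thus $v-a_{k+1}u\le\varepsilon^{k+1}$ at all points of $Q$ with $p(\cdot,Y)=\rho_{k+1}$. The same holds on $\partial_pQ\cap E_{k+1}$, where $v=0$. The maximum principle in $Q\cap\{p(\cdot,Y)>\rho_{k+1}\}$ extends this inequality to $E_{k+1}$. This proves (3.4).

Choose $k$ with $R/4<\rho_k\le R/2$. Since $p(X,Y)\ge R$, we have $Q_{R/2}(X)\subset E_k$. Finally, $a_k\le2N_1$ and $\varepsilon^k\le2^{-k\gamma}\le(4\rho_0/R)^\gamma$. $\square$

3.2. *Proof of Theorem* 1.1. First let $4r\le\sqrt t$, and normalize as above. Here $d(X)=R$, so Lemma 3.2 with $\kappa=K$ gives

$$R^{-\gamma}\le Nu(X).\tag{3.5}$$

Together with Lemma 3.3, this proves (3.3).

For $R=4$, inequality (3.5) implies, in the original variables, that $1\le N\omega^X(\triangle_{\sqrt t/4})$. Hence for $4r>\sqrt t$ we have $\omega^X(\triangle_{2r})\le1\le N\omega^X(\triangle_r)$. $\square$

3.3. *Proof of Theorem* 1.2. Now $X$ may be close to the lateral boundary, where (3.5) fails. We remove the error $M=N_0R^{-\gamma}$ of Lemma 3.3 by repeating the induction on sets that shrink to $X$.

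Every point $Z=(z,\tau)\in Q_{R/2}(X)$ satisfies

$$12\le\tfrac34R^2\le\tau\le\tfrac54R^2,\qquad\ell(z,y)\le(K\Lambda+\tfrac12)R\le2K\Lambda\sqrt\tau.$$

Therefore $v=0$ on $\partial_pQ\cap Q_{R/2}(X)$ by (3.2), and Lemma 3.2 gives

$$u(Z)\ge c\,\big(d(Z)/R^2\big)^\gamma\quad\text{on } Q_{R/2}(X).\tag{3.6}$$

Put $\sigma_k=2^{-k-1}R$. We claim that, for a suitable $N_2$ and all $k\ge0$,

$$v\le b_ku+\varepsilon^kM\quad\text{on } Q_{\sigma_k}(X),\qquad\text{where } b_0=N_0,\quad b_{k+1}=b_k+2^{-k}N_2.\tag{3.7}$$

The case $k=0$ is Lemma 3.3. Assume (3.7) for some $k$, and let $Z\in Q_{\sigma_{k+1}}(X)$. Then $Q_{\sigma_{k+1}}(Z)\subset Q_{\sigma_k}(X)$.

*Case* 1: $d(Z)\le\delta\sigma_{k+1}$. Lemma 3.1, applied to $w=v-b_ku$, gives

$$v(Z)\le b_ku(Z)+\varepsilon^{k+1}M.$$

*Case* 2: $d(Z)>\delta\sigma_{k+1}$. By (3.6), $u(Z)\ge c\,2^{-k\gamma}R^{-\gamma}=2^{-k\gamma}M/N_2$, which defines $N_2$ independently of $k$ and $R$. Hence $\varepsilon^kM\le2^{-k}N_2u(Z)$, and (3.7) yields

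$$v(Z)\le b_{k+1}u(Z).$$

This proves (3.7) for all $k$. Evaluating it at $X$ and letting $k\to\infty$, we obtain $v(X)\le(N_0+2N_2)u(X)$, which is (3.3). $\square$

## 4. The connectivity constant

This section justifies Remark 1.1 and is not used in the proofs above.

For convex $\Omega$ one can take $\Lambda=1$. In general, (G3) with $\lambda=1$ gives

$$\ell(z,z')\le|z-z'|/\mu\qquad\text{if } |z-z'|\le2\mu r_0,\tag{4.1}$$

where $\mu=\mu(m,1)$. So $\Lambda=1/\mu$ is admissible if $K\sqrt{t-s}\le2\mu r_0$, and in particular if $r_0=\infty$. Since $\ell(\cdot,y)$ is bounded on compact subsets of $\overline\Omega$, (4.1) also shows that a finite $\Lambda$ always exists.

If $\Omega$ is bounded, cover $\overline\Omega$ by $J=J(n,m,\operatorname{diam}\Omega/r_0)$ balls of radius $\mu r_0$ centered in $\overline\Omega$. By connectedness, any two points are linked by a chain of distinct overlapping balls from this cover. Then (4.1) gives $\ell\le2Jr_0$ throughout $\overline\Omega$, and $\Lambda=J/\mu$ is admissible.

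For arbitrary Lipschitz domains, the constant in (1.1) cannot depend on $n,\nu,m,\lambda,K$ alone.

*Example* 4.1. Let $L$ be the heat operator and $n=2$. For $j\ge1$, consider the U-shaped curve formed by the segments $[0,j]\times\{\pm10\}$ and the right half of the circle of radius $10$ about $(j,0)$. Its open $5$-neighborhood $\Omega_j$ is a Lipschitz domain with $m=r_0=1$. Take

$$y=(0,10),\qquad s=0,\qquad x=(0,-10),\qquad t=48^2,\qquad r=12.$$

Then (1.2) holds with $K=1$ and $\lambda=48$.

The set $\triangle_{2r}$ contains $B_4(x)\times\{0\}$. Comparison in the cylinder over $B_4(x)$ shows that $\omega^X(\triangle_{2r})$ has a positive lower bound independent of $j$. On the other hand, $\triangle_r$ lies at a positive distance from the cylinder over the lower arm $\Omega_j\cap\{z_1<j,\ z_2<0\}$. Comparison there with the caloric function $e^{z_1-j+\tau}$ gives $\omega^X(\triangle_r)\le e^{t-j}$. Hence $\omega^X(\triangle_{2r})/\omega^X(\triangle_r)\to\infty$ as $j\to\infty$.
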